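\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\D}{\Delta}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Modular forms modulo $2$:\\ the Hecke algebra via an identity of Selberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Nicolas and Serre that the mod~$2$ Hecke algebra of level~$1$ is $\F_2[[T_3,T_5]]$. An identity of Selberg shows that the pairing between the monomials in $T_3,T_5$ and the odd powers of $\D$ is unitriangular.
\end{abstract}

\section{Notation}\label{s1}

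The coefficient of $q^l$ in a series $f$ is written $a_l(f)$. By Jacobi's formula for $\prod(1-q^n)^3$, the discriminant form reduces modulo $2$ to
\[
\D=\sum_{t>0,\ t\ \mathrm{odd}}q^{t^2}=q\,(1+q^8+q^{24}+\cdots)\in\F_2[[q]].
\]
The word \emph{degree} always means degree as a polynomial in $\D$. Put $f_k=\D^{2k+1}$ for $k\geqslant0$. As in \cite{NS2}, $\cf$ is the $\F_2$-span of all the $f_k$, and $\cf(n)$ is the span of $f_0,\dots,f_{n-1}$.

We need two textbook facts on forms of level $1$ (cf.\ \cite[Ch.~VII]{Se}). First, a form of weight $12k$ with integer coefficients reduces to a polynomial in $\D$ of degree $\leqslant k$. Indeed, the forms $\D^lE_4^{3(k-l)}$, $0\leqslant l\leqslant k$, are a $\Z$-basis in this weight, and $E_4\equiv1 \pmod 2$. Second, the Hecke operators preserve weight and integrality, and those of odd index satisfy, modulo $2$,
\begin{equation}\label{hecke}
a_l(T_mf)=\sum_{d\mid(l,m)}a_{lm/d^2}(f),\qquad
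T_bT_c=\sum_{d\mid(b,c)}T_{bc/d^2}.
\end{equation}
All exponents of $q$ in $\D^k$ are $\equiv k\pmod 8$, so those in $T_m\D^k$ are $\equiv mk \pmod 8$. Therefore
\begin{equation}\label{grading}
T_m\D^k\ \text{ is a sum of powers }\ \D^l\ \text{ with }\ l\leqslant k,\quad l\equiv mk \pmod 8 .
\end{equation}
In particular, the $T_m$ ($m$ odd) preserve each $\cf(n)$.

Let $H\subset\operatorname{End}(\cf)$ be the $\F_2$-algebra generated by the $T_p$, for $p$ an odd prime. By (\ref{hecke}), it is commutative and is spanned by the $T_m$ with $m$ odd. Let $A(n)$ be its image in $\operatorname{End}(\cf(n))$. The algebra to be determined is
\[
A=\varprojlim A(n).
\]
For $u\in H$ and $f\in\cf$, put $\pr uf=a_1(uf)$. Thus
\[
\pr{uv}f=\pr u{vf},\qquad \pr{T_m}f=a_m(f).
\]
We let $\F_2[x,y]$ act on $\cf$ through $x\mapsto T_3$, $y\mapsto T_5$, and we also write $\pr uf$ for $u\in\F_2[x,y]$.

\section{The leading terms of $T_3$ and $T_5$}\label{s2}

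\begin{lemma}\label{lead}
For $p=3$ or $5$, and $k\geqslant1$,
\[
T_p\D^k=\binom kp\D^{k-p+1}+(\text{terms of degree}<k-p+1).
\]
\end{lemma}

\begin{proof}
Consider the $p+1$ series $\D(q^p)$ and $\D(\zeta q^{1/p})$, where $\zeta\in\overline{\F}_2$, $\zeta^p=1$. The sum of their $k$-th powers is $T_p\D^k$. Let $s_i$ be their $i$-th elementary symmetric function, and put $E(z)=\sum s_iz^i$.

In characteristic $0$, the functions $p^{12}\D(p\tau)$ and $\D((\tau+j)/p)$, $0\leqslant j<p$, are permuted by $\mathrm{SL}_2(\Z)$ acting in weight $12$. So $s_i$ is the reduction of a form of weight $12i$ with integer coefficients, and is a polynomial in $\D$ of degree $\leqslant i$. In each of our series the exponents of $q^{1/p}$ are $\equiv1\pmod 8$, so $s_i$ involves only powers $\D^l$ with $l\equiv pi\pmod 8$. Moreover, $s_p=q+\cdots$ and $s_{p+1}=q^{p+1}+\cdots$. This leaves
\[
E=\begin{cases}
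1+\D z^3+\D^4z^4&(p=3),\\
1+\alpha\D^2z^2+\beta\D^4z^4+\D z^5+\D^6z^6&(p=5),
\end{cases}
\]
with $\alpha,\beta\in\F_2$. Newton's formula reads
\[
\sum_{k\geqslant1}(T_p\D^k)\,z^k=zE'(z)/E(z)=\D z^p/E(z).
\]
For $p=5$ it gives $T_5\D^7=\alpha\D^3$ and $T_5\D^9=(\alpha+\beta)\D^5$. Hence, in $\F_2$,
\[
\alpha=a_{15}(\D^7)=\binom71=1,\qquad
\alpha+\beta=a_{25}(\D^9)+a_1(\D^9)=\binom92=0.
\]
In both cases, then, $E=(1+\D z)^{p+1}+\D z^p$, and
\[
\sum_{k\geqslant1}(T_p\D^k)\,z^k=\sum_{s\geqslant1}\frac{(\D z^p)^s}{(1+\D z)^{s(p+1)}}.
\]
The coefficient of $z^k$ in the $s$-th term is a scalar times $\D^{k-s(p-1)}$. For $s=1$ the scalar is $\binom kp$.
\end{proof}

\noindent\emph{Remark.} The polynomials $E$ are the modular equations of degrees $3$ and $5$ modulo $2$. They appear, as recurrences, in \cite[\S3]{NS1}.

\section{The operators $T_m^2$}\label{s3}

In the sums below, $b$ and $c$ run over odd positive integers.

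\begin{lemma}\label{selberg}
Let $f\in\cf$, let $N\geqslant2$ be a power of $2$, and let $m$ be odd. Then
\[
\pr{T_m^2}{\D f^{4N}}=\sum_{b+Nc=m}\pr{T_bT_c}{f}.
\]
\end{lemma}

\begin{proof}
Let $e>0$ be odd. Since $f^{4N}=f(q^{4N})$, the coefficient of $q^{e^2}$ in $\D f^{4N}$ is the sum of the $a_l(f)$ over the pairs $(t,l)$ of odd positive integers with $t^2+4Nl=e^2$. For such a pair, the positive integers $(e\pm t)/2$ have sum $e$ and product $Nl$. So one of them is an odd number $b$, the other is $Nc$ with $c$ odd, and $l=bc$. Conversely, $(b,c)$ gives back $t=|b-Nc|$. Thus
\[
a_{e^2}(\D f^{4N})=\sum_{b+Nc=e}a_{bc}(f).
\]
Take $e=m/d$ and sum over the divisors $d$ of $m$. After multiplying $(b,c)$ by $d$, we get
\[
\sum_{d\mid m}a_{m^2/d^2}(\D f^{4N})=\sum_{b+Nc=m}\ \sum_{d\mid(b,c)}a_{bc/d^2}(f).
\]
By (\ref{hecke}), this is the required formula.
\end{proof}

\noindent\emph{Remark.} This computation is due to Selberg (see Cipra \cite{Ci}). He used it to show that the Shimura lift of $\theta(\tau)f(4\tau)$ is $f(\tau)^2-2^{k-1}f(2\tau)^2$, when $f$ is a normalized eigenform of weight $k$. Here $\D$ plays the part of $\theta$, and $f$ need not be an eigenform.

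\section{The monomials $u_k$ and the forms $f_k$}\label{s4}

If $k=\sum\varepsilon_s2^s$ with $\varepsilon_s\in\{0,1\}$, put
\[
u_k=x^{\varepsilon_0+2\varepsilon_2+4\varepsilon_4+\cdots}\;y^{\varepsilon_1+2\varepsilon_3+4\varepsilon_5+\cdots}.
\]
The pair of exponents is the \emph{code} of $2k+1$ introduced in \cite[\S4.1]{NS1}. Each monomial in $x,y$ occurs exactly once in the sequence
\[
u_0,u_1,u_2,\ldots\;=\;1,\ x,\ y,\ xy,\ x^2,\ x^3,\ x^2y,\ x^3y,\ y^2,\ \ldots
\]
Clearly $u_{4j+r}=u_j^2u_r$ for $0\leqslant r\leqslant3$. We also have
\begin{equation}\label{carry}
u_iu_j=u_l\quad\text{with}\quad l\geqslant i+j.
\end{equation}
Indeed, the index of $x^ay^b$ is $w(a)+2w(b)$, where $w(a)$ is the binary expansion of $a$ read in base $4$. Each carry in an addition replaces $4^s+4^s$ by $4^{s+1}$, so $w(a+a')\geqslant w(a)+w(a')$.

\begin{proposition}\label{triangle}
For every $k\geqslant0$,
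\[
\pr{u_k}{f_k}=1\qquad\text{and}\qquad\pr{u_i}{f_k}=0\ \text{ for all }i>k.\tag{$P_k$}
\]
\end{proposition}

\begin{proof}
We first record what follows from $(P_0),\dots,(P_l)$. By linearity, $(P_l)$ remains true if $f_l$ is replaced by any element of $\cf$ of the same degree. Inverting a unitriangular matrix, we get a basis $g_0=\D,g_1,\dots,g_l$ of $\cf(l+1)$ such that $\deg g_j=2j+1$ and $\pr{u_i}{g_j}=\delta_{ij}$ for all $i\geqslant0$. Thus
\begin{equation}\label{expand}
f=\sum_{j=0}^l\pr{u_j}f\,g_j\qquad\text{for all } f\in\cf(l+1).
\end{equation}
Apply this to $u_if_l$. By (\ref{carry}), $\pr{u_ju_i}{f_l}=0$ when $i+j>l$. Hence
\begin{equation}\label{drop}
\deg(u_if_l)\leqslant2(l-i)+1\ \text{ if }i\leqslant l,\qquad u_if_l=0\ \text{ if }i>l.
\end{equation}

We now argue by induction on $k$. By (\ref{grading}) we have $x\D=y\D=0$, which gives $(P_0)$. Let $k=4h+r>0$, with $0\leqslant r\leqslant3$. By (\ref{grading}) again, $u_i$ multiplies exponents modulo $8$ by $1,3,5,7$ according as $i\equiv0,1,2,3\pmod 4$. So $\pr{u_i}{f_k}=0$ unless $i\equiv r\pmod4$. It is therefore enough to show that $\pr{u_{4j+r}}{f_k}$ is $1$ for $j=h$ and $0$ for $j>h$.

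\smallskip
\emph{Case $r\neq0$.} The numbers $\binom{8h+3}3$, $\binom{8h+5}5$ and $\binom{8h+7}3$ are odd. So Lemma~\ref{lead} shows that $u_rf_k$ has degree $8h+1$, like $f_{4h}$ (for $r=3$, apply $T_3$ and then $T_5$). Since
\[
\pr{u_{4j+r}}{f_k}=\pr{u_{4j}}{u_rf_k},
\]
we conclude by $(P_0),\dots,(P_{4h})$.

\smallskip
\emph{Case $r=0$.} Write $2h=N(2l+1)$, where $N\geqslant2$ is a power of $2$. Then
\[
l<h<k,\qquad f_h=\D f_l^{N},\qquad f_k=\D f_l^{4N}.
\]
Consider the following element of $\cf$:
\[
G=\sum_{i=0}^l g_i\,(u_if_l)^N .
\]
The term with $i=0$ is $f_h$. By (\ref{drop}), a term with $i>0$ has degree at most
\[
2i+1+N(2l-2i+1)=2h+1-2i(N-1)<2h+1 .
\]
So $G$ has the same degree as $f_h$.

For $c$ odd, (\ref{expand}) gives $T_cf_l=\sum_i a_c(u_if_l)\,g_i$. Hence Lemma~\ref{selberg} shows that, for every odd $m$,
\[
\pr{T_m^2}{f_k}=\sum_{b+Nc=m}\ \sum_{i=0}^l a_b(g_i)\,a_c(u_if_l)=a_m(G)=\pr{T_m}G .
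\]
The $T_m$ span $H$, and the map $u\mapsto u^2$ is additive on $H$. Therefore
\begin{equation}\label{frob}
\pr{u^2}{f_k}=\pr uG\qquad\text{for all }u\in H.
\end{equation}
In particular $\pr{u_{4j}}{f_k}=\pr{u_j}G$, and we conclude by $(P_0),\dots,(P_h)$.
\end{proof}

\section{The algebras $A(n)$ and $A$}\label{s5}

\begin{proposition}\label{finite}
The images of $u_0,\dots,u_{n-1}$ form a basis of $A(n)$, and the image of $u_i$ in $A(n)$ is zero for $i\geqslant n$.
\end{proposition}

\begin{proof}
The second assertion follows from (\ref{drop}). For the first we use the usual duality argument, as in \cite[\S\S2--3]{NS2}. The map $u\mapsto\pr u{\cdot}$ from $A(n)$ to the dual space $\cf(n)^*$ is injective: if $u$ is in its kernel, then $a_m(uf)=\pr u{T_mf}=0$ for all odd $m$ and all $f\in\cf(n)$, so $u=0$. By Proposition~\ref{triangle}, this map sends $u_0,\dots,u_{n-1}$ to a basis of $\cf(n)^*$.
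\end{proof}

\begin{theorem}[Nicolas--Serre {\cite[Th.~4.1]{NS2}}]\label{main}
The assignment $x\mapsto T_3$, $y\mapsto T_5$ defines an isomorphism of topological algebras
\[
\psi:\F_2[[x,y]]\longrightarrow A .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{finite}, $A(n)=\F_2[x,y]/I_n$, where $I_n$ is the span of the $u_i$ with $i\geqslant n$. The map $A(n+1)\to A(n)$ deletes the term in $u_n$. So $A$ is the algebra of formal sums $\sum_{i\geqslant0}\lambda_iu_i$, $\lambda_i\in\F_2$, with the product topology. As the $u_i$ are all the monomials, this is $\F_2[[x,y]]$.
\end{proof}

\noindent\emph{Remarks.}

1) The original proof rests on Propositions 4.3 and 4.4 of \cite{NS1}, which follow the codes of the exponents through the recurrences for $T_3\D^k$ and $T_5\D^k$. The details are in \cite{Ni}. They were shortened by Gerbelli-Gauthier \cite{GG} and, for $T_3$, by Monsky \cite{Mo}. Those propositions also give the exact order of nilpotence of every form, a separate result which we neither use nor reprove.

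2) Medvedovsky \cite{Me}, developing an idea of Bella\"iche, gave another proof. It starts from the local nilpotence of the $T_p$ (Serre, Tate). The surjectivity of $\psi$ then comes from the deformation theory of Galois pseudocharacters (see also \cite{Be}). The injectivity comes from a sublinear bound for orders of nilpotence and from the Hilbert--Samuel function. Here Proposition~\ref{triangle} takes the place of all three steps, and no Galois representation or dimension theory is needed. Local nilpotence is a consequence: $T_p$ kills $\D$, so it lies in the ideal $(x,y)$ of $A$.

3) The Shimura lift modulo $2$ has been studied by Kohnen \cite{Ko} and Xue \cite{Xu}. Xue relates the coefficients of square index to the operators $T_3^{2a}T_5^{2b}$, but argues in the opposite direction, taking the theorems of Nicolas and Serre as input.

\section{The basis $m(a,b)$}\label{s6}

The forms $g_k$ of \S\ref{s4} are now defined for all $k$. Write $m(a,b)=g_k$ when $u_k=x^ay^b$, and put $m(a,b)=0$ if $a<0$ or $b<0$. We recover the adapted basis of \cite[Th.~6.1]{NS2}, together with the degrees of its elements.

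\begin{corollary}
The $m(a,b)$ with $a,b\geqslant0$ form a basis of $\cf$. They satisfy $m(0,0)=\D$, $a_1(m(a,b))=0$ for $a+b>0$, and
\[
T_3\,m(a,b)=m(a-1,b),\qquad T_5\,m(a,b)=m(a,b-1).
\]
The degree of $m(a,b)$ is $1+2w(a)+4w(b)$.
\end{corollary}

\begin{proof}
In each displayed formula, the two sides have the same pairing with every monomial, so they are equal by (\ref{expand}). The rest holds by the construction of the $g_k$.
\end{proof}

\noindent\emph{Examples.} Formula (\ref{frob}) says that the expansion of $f_{4h}$ in this basis is obtained from that of $G$ by doubling the indices.

For $l=0$ we have $G=\D^{1+N}$. Starting from $m(1,0)=\D^3$ and $m(0,1)=\D^5$, we find the values listed in \cite[\S6]{NS2}:
\[
m(2^s,0)=\D^{1+2^{2s+1}},\qquad m(0,2^s)=\D^{1+2^{2s+2}}.
\]

For $l=1$ and $N=2$ we have $G=\D\cdot\D^6+\D^3\cdot\D^2=m(1,1)+m(0,1)$. Hence $\D^{25}=m(2,2)+m(0,2)$, that is, $m(2,2)=\D^{17}+\D^{25}$.

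\begin{thebibliography}{99}

\bibitem{Be} J. Bella\"iche, \emph{Une repr\'esentation galoisienne universelle attach\'ee aux formes modulaires modulo $2$}, C. R. Math. Acad. Sci. Paris 350 (2012), 443--448.

\bibitem{Ci} B. A. Cipra, \emph{On the Shimura lift, apr\`es Selberg}, J. Number Theory 32 (1989), 58--64.

\bibitem{GG} M. Gerbelli-Gauthier, \emph{The order of nilpotence of Hecke operators mod $2$: a new proof}, Res. Number Theory 2 (2016).

\bibitem{Ko} W. Kohnen, \emph{On the Shimura lift modulo $2$}, Int. J. Number Theory 19 (2023), 229--233.

\bibitem{Me} A. Medvedovsky, \emph{Nilpotence order growth of recursion operators in characteristic $p$}, Algebra Number Theory 12 (2018); arXiv:1707.09846.

\bibitem{Mo} P. Monsky, \emph{Variations on a lemma of Nicolas and Serre}, arXiv:1604.02622.

\bibitem{Ni} J.-L. Nicolas, \emph{Formes modulaires modulo $2$ : l'ordre de nilpotence des op\'erateurs de Hecke (version d\'evelopp\'ee)}, arXiv:2411.12754.

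\bibitem{NS1} J.-L. Nicolas and J.-P. Serre, \emph{Formes modulaires modulo $2$ : l'ordre de nilpotence des op\'erateurs de Hecke}, C. R. Math. Acad. Sci. Paris 350 (2012), 343--348.

\bibitem{NS2} J.-L. Nicolas and J.-P. Serre, \emph{Formes modulaires modulo $2$ : structure de l'alg\`ebre de Hecke}, C. R. Math. Acad. Sci. Paris 350 (2012), 449--454.

\bibitem{Se} J.-P. Serre, \emph{A Course in Arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem{Xu} H. Xue, \emph{Proportion of Hecke eigenforms with nonzero central $L$-values}, arXiv:2612.44066.

\end{thebibliography}

\end{document}
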